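\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\title{All Symmetric Equilibria of Competitive Information Disclosure\\ with Heterogeneous Search Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all symmetric equilibria, for any number of firms, of the disclosure game of Hwang and Hwang (2025), in which consumers with a continuum of search costs sample firms sequentially. Every equilibrium has an atom at its highest signal. The possible sizes of this atom form an interval, and each size belongs to exactly one equilibrium. As the number of firms grows, the equilibrium set converges in Hausdorff distance, and each limit minimizes average search duration given its highest signal. The limit consists of upper-censorship distributions if and only if the cost distribution satisfies a concavity condition. Otherwise, other equilibria survive intense competition. They can be strictly more informative than every upper-censorship equilibrium, and a most informative equilibrium need not exist.
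\end{abstract}

\section{Introduction}

A firm that lets a consumer try its product decides how much she will learn. Precise information helps it win a comparison with its rivals. Coarse information helps it end her search before any comparison is made. When consumers differ in their search costs, each signal stops some of them and sends the others on. Which disclosure policies can then arise, and which remain when there are many firms?

Hwang and Hwang (2025), henceforth HH, study these questions with an atomless cost distribution whose support starts at zero. They focus on \emph{upper censorship} $U_a$, which reveals match values below $a$ and pools the rest. Let $E_n$ be the set of symmetric equilibria with $n$ firms. Their Theorem~1 states that upper-censorship equilibria exist for every $n$, and that $\lim_n E_n=\{U_a:a\le a^M\}$ for some threshold $a^M$. This limit is set-theoretic: each \emph{fixed} distribution outside the class eventually stops being an equilibrium. It does not identify $E_n$ for any $n$, and it does not restrict equilibria that change with $n$.

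Our first result describes $E_n$ for every $n\ge2$, with no restriction on the shape of the prior or of the cost distribution. The set is a single arc that starts at no disclosure. Along the arc, the highest signal rises and the atom at that signal shrinks, and either quantity identifies the equilibrium. The arc ends where a constraint set by the density of search costs at zero binds.

Our second result finds the limit of this arc. In a large market, firms behave as if they jointly minimized the average number of searches, taking the highest signal as given. The limit can therefore be computed from a linear program.

Our third result gives necessary and sufficient conditions for all equilibria to be upper censorship, both at a given $n$ and in the limit. The conditions fail in a leading case of HH, where the average density of search costs has an interior minimum. There, large markets have equilibria that dominate $U_{a^M}$ in informativeness by a margin that does not vanish. This is compatible with the set-theoretic limit. It does disprove the stronger claim, made in a footnote to HH's theorem, that $E_n=\{U_a:a\le a^M\}$ for large $n$ under their Assumption~1. It also shows that $U_{a^M}$ need not be the best equilibrium for consumers.

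\subsection{Related Literature}

The model, the interim demand, the upper-censorship equilibria, and the observation that only the highest signal carries an atom are due to HH. For small markets they give necessary conditions under additional assumptions on the primitives. Hwang, Kim, and Boleslavsky (2023) solve the frictionless game, and Au and Whitmeyer (2023, 2024) study a common search cost. Boleslavsky and Krasteva (2025) obtain a unique equilibrium when a positive mass of consumers searches for free. Without such a mass there is typically a continuum of equilibria, as in the pricing model of Stahl (1996), and our task is to describe all of it. Du, Fu, Qin, and Wang (2026) study the different problem of information provided before search.

We use the price functions of Dworczak and Martini (2019). Describing a signal distribution by the search behavior it induces is in the spirit of Dogan and Hu (2022). Our uniqueness proof follows the order in which differences between two equilibria change sign. This idea comes from the theory of cyclic feedback systems (Mallet-Paret and Smith, 1990), although we use no result from that theory. Some of our limits are bi-poolings, familiar from single-sender persuasion (Kleiner, Moldovanu, and Strack, 2021; Arieli et al., 2023).

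Section~\ref{s:model} sets out the model, and Section~\ref{s:prelim} restates equilibrium in terms of search costs. Section~\ref{s:eq} characterizes the equilibrium set and its limit. Section~\ref{s:uc} returns to upper censorship, and Section~\ref{s:con} concludes. Proofs are in the appendices.

\section{Model}\label{s:model}

There are $n\ge2$ firms and a unit mass of risk-neutral consumers, each of whom buys one product. Match values are i.i.d.\ with an atomless, full-support distribution $F$ on $[0,1]$ and mean $\mu$. Search costs have a distribution $H$ with a continuous, positive density $h$ on $[0,\bar c]$, where $\bar c<\mu$. We set $H=1$ and $h=0$ on $(\bar c,\mu]$, and write $M=\max h$.

Each firm maximizes its sales by choosing a distribution $G$ of posterior means, which we call signals. It is \emph{feasible} if it is a mean-preserving contraction of $F$. Consumers visit firms in random order, with free recall, and see a firm's signal when they visit. A deviation does not change their beliefs about unvisited firms. Let $D(x;G)$ be the probability of a sale after signal $x$ when rivals use $G$ and consumers expect $G$. As in HH, a feasible $G$ is an \emph{equilibrium} if it maximizes $\int D(x;G)\,d\tilde G(x)$ over feasible $\tilde G$. The set of equilibria is $E_n$. Convergence of distributions is weak convergence, metrized by the L\'evy metric.

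Only our large-market results use the following condition, which HH impose throughout.

\medskip\noindent\textbf{Assumption R.} \emph{$F$ is twice continuously differentiable on $[0,1]$ with density $f>0$, and $h$ is monotone on each of finitely many intervals that cover $[0,\bar c]$.}

\section{Preliminary Analysis}\label{s:prelim}

\subsection{Consumers}

Let $G$ have mean $\mu$, and call $k(G)=\max\supp G$ its \emph{top signal}. The function $c_G(x)=\int_x^1(1-G(t))\,dt$ falls strictly from $\mu$ to $0$ on $[0,k(G)]$. Its inverse $r:[0,\mu]\to[0,k(G)]$ gives reservation values. A consumer with cost $c$ stops at the first signal $x\ge r(c)$, and returns to the best signal if there is none (Weitzman, 1979).

Her \emph{stopping probability} $p(c)=\Pr_G(x\ge r(c))$ is nondecreasing and right-continuous in $c$. It satisfies $c\le p(c)\le1$ and
\begin{equation}\label{e:r}
r(c)=\int_c^\mu\frac{dt}{p(t)} .
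\end{equation}
Conversely, each nondecreasing, right-continuous $p:[0,\mu]\to[0,1]$ with $p(\mu)=1$ and $r(0)\le1$ defines a unique $G$. We call $\alpha=p(0)$, the mass at $k(G)$, the \emph{top atom}. Jumps of $p$ correspond to the other atoms. The set $\supp dp$ of points of increase of $p$ satisfies $\supp G=\{k(G)\}\cup r(\supp dp)$.

Write $R$ and $P$ for $r$ and $p$ when $G=F$. Then $R$ is strictly convex, and $P$ is an increasing bijection from $[0,\mu]$ to $[0,1]$. A distribution is \emph{more informative} than another (a mean-preserving spread of it) exactly when its $r$ is pointwise higher. In particular, $G$ is feasible exactly when $r\le R$. Since $r$ is convex, feasibility forces tangency:
\begin{equation}\label{e:tan}
r(c)=R(c)\quad\Longrightarrow\quad p\text{ is continuous at }c\text{ and }p(c)=P(c).
\end{equation}
The distribution $U_a$ with $a=R(t)$ has $p=\max\{P,P(t)\}$. No disclosure is $U_0$, and $U_1=F$.

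\subsection{Firms}

A consumer with cost $c$ buys from a firm with $x\ge r(c)$ whenever she reaches it. This has probability $[1-(1-p(c))^n]/(np(c))$. She buys from a firm with $x<r(c)$ if $x$ is the best of all $n$ signals, with ties split evenly. Hence $D$ is nondecreasing, and it is constant above $k(G)$. If $p$ is continuous, then so is $D$, and
\[
nD(r(c))=nH(c)(1-p(c))^{n-1}+\int_c^\mu\frac{1-(1-p(t))^n}{p(t)}\,dH(t).
\]
Define
\[
B(p)=B_n(p)=1-(1-p)^n-np(1-p)^{n-1},
\]
the probability of at least two successes in $n$ trials. It is an increasing bijection of $[0,1]$, with $B'(p)=n(n-1)p(1-p)^{n-2}$. Differentiating the demand formula gives the identity on which the paper rests:
\begin{equation}\label{e:id}
-\,n\,p(c)\;d\big[D(r(c))\big]=d\big[H(c)B(p(c))\big].
\end{equation}
It turns the firm's problem into two complementarity conditions.

\begin{proposition}\label{p:char}
A feasible $G$ is an equilibrium if and only if $p$ is continuous and there is a continuous, nondecreasing, concave $\psi$ on $[0,\mu]$ with $\psi(0)=0$ such that
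\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item $\psi\le H\,B(p)$, with equality on $\supp dp$;
\item $\psi$ is affine on every interval on which $r<R$.
\end{enumerate}
In that case $\alpha>0$, the slope $\lambda=\psi'(0)$ satisfies $\lambda\le h(0)B(\alpha)$, and
\begin{equation}\label{e:max}
B(p(c))=\max\Big\{B(\alpha),\ \sup_{0<t\le c}\frac{\psi(t)}{H(t)}\Big\}.
\end{equation}
\end{proposition}

We call $\psi$ a \emph{certificate}. An equilibrium is \emph{tight} if it has a certificate with $\lambda=h(0)B(\alpha)$. For a finite measure $\nu$ on $[0,\mu]$, put $\psi_\nu(c)=\int\min\{c,t\}\,\nu(dt)$. Every certificate equals $\psi_\nu$ for a measure $\nu$ on $(0,\mu]$ of mass $\lambda$, and (E2) says that $r=R$ on $\supp\nu$.

\section{Equilibrium}\label{s:eq}

\begin{theorem}\label{t:main}
For every $n\ge2$ there is $\alpha_n\in(0,1]$ with the following properties.
\begin{enumerate}
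\item For each $\alpha\in[\alpha_n,1]$, exactly one equilibrium has top atom $\alpha$. There are no other equilibria.
\item This equilibrium is continuous in $\alpha$, and its top signal is continuous and strictly decreasing in $\alpha$. Thus $E_n=\{G_{n,k}:k\in[\mu,k_n]\}$ for some $k_n<1$, where $G_{n,k}$ has top signal $k$.
\item The equilibrium with top atom $\alpha_n$ is the only tight one.
\end{enumerate}
\end{theorem}

The free parameter has a simple source. Condition (E1) ties $p$ to $\psi$ at every point of increase of $p$, except at $c=0$, where both sides vanish. Since no mass of consumers searches past the top signal, a tie there is harmless, and the top atom is not pinned down. The theorem says that this is the only freedom.

Equation~\eqref{e:max} gives the shape of each equilibrium. Where values are pooled, $\psi$ is a line. Signals are then used only where the ratio of that line to $H$ reaches a new maximum, and the rest of the pool is a gap in the support.

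A single statistic of $H$ determines whether the arc is nontrivial. Let
\[
\hat c=\max\{c\in[0,\mu]: H(t)\ge h(0)\,t\ \text{ for all }t\le c\}.
\]

\begin{corollary}\label{c:diamond}
In every equilibrium, $p$ is constant on $[0,\hat c]$. For every $n\ge2$, no disclosure is the unique equilibrium if and only if $\hat c=\mu$.
\end{corollary}

\paragraph{Intense competition.}
With infinitely many firms, a consumer with cost $c$ makes $1/p(c)$ visits on average. Average search duration is therefore
\[
T(G)=\int_0^\mu\frac{h(c)}{p(c)}\,dc=-\int_0^\mu h(c)\,r'(c)\,dc,
\]
which is linear in $r$. Let $k^*$ be the smallest top signal among the feasible minimizers of
\[
Q(G)=T(G)-h(0)\,k(G).
\]
Appendix~\ref{a:limit} shows that $k^*$ is well defined.

\begin{theorem}\label{t:limit}
Under Assumption R, $k_n\to k^*$. For each $k\in[\mu,k^*]$ there is a distribution $G_{\infty,k}$ such that:
\begin{enumerate}
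\item $G_{n,k(n)}\to G_{\infty,k}$ whenever $k(n)\in[\mu,k_n]$ and $k(n)\to k$;
\item $G_{\infty,k}$ has top signal $k$, and it minimizes $T$ among feasible distributions with top signal $k$.
\end{enumerate}
Hence $E_n$ converges in Hausdorff distance to the arc $E_\infty=\{G_{\infty,k}:k\in[\mu,k^*]\}$.
\end{theorem}

As $n$ grows, $B_n(p)\to1$ for every $p>0$. The equilibrium conditions then become
\begin{equation}\label{e:L}
\psi_\nu\le H,\qquad \psi_\nu=H\ \text{ on }\supp dp,\qquad r=R\ \text{ on }\supp\nu. \tag{L}
\end{equation}
These are the complementary slackness conditions of the program in (b). When that program has several solutions, the exponentially small terms $1-B_n(p)$ select one of them. Lemma~\ref{l:select} gives the selection rule.

\section{Upper Censorship and Informativeness}\label{s:uc}

For $t\in(0,\mu)$, let $\Psi_{n,t}$ be the continuous function that equals $H\,B_n(P)$ on $[t,\mu]$ and is linear through the origin on $[0,t]$. Corollary~\ref{c:diamond} settles the case $\hat c=\mu$, so we exclude it here.

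\begin{theorem}\label{t:uc}
Suppose $\hat c<\mu$. In (b) and (c), impose Assumption R.
\begin{enumerate}
\item For given $n$, all equilibria are upper censorship if and only if $\hat c>0$ and $\Psi_{n,\hat c}$ is concave.
\item All elements of $E_\infty$ are upper censorship if and only if $H$ is concave on $[\hat c,\mu]$.
\item All equilibria are upper censorship for all large $n$ if and only if $H$ is concave on $[\hat c,\mu]$, $\hat c>0$, and $h(\hat c+)<h(0)$.
\end{enumerate}
In each case, when the condition holds, the set in question is $\{U_a:a\le R(\hat c)\}$.
\end{theorem}

Uniform costs satisfy (c), and so does any nondecreasing density with $\hat c<\mu$. A strictly decreasing density satisfies (b) but not (c). When the condition in (b) fails, every large market has equilibria at a fixed positive distance from all upper-censorship distributions.

These equilibria matter for welfare. HH's threshold is governed by $\underline h=\min_{[0,\bar c]}H(c)/c$, where the ratio is $h(0)$ at $c=0$.

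\begin{proposition}\label{p:dom}
Impose Assumption R. Suppose $1/\mu<\underline h<h(0)$, and that the smallest minimizer $c^M$ of $H(c)/c$ lies in $(0,\bar c)$. Let $a^M=R(1/\underline h)$. For all large $n$, $U_{a^M}$ is the most informative upper-censorship equilibrium, and some equilibrium $G_n$ is strictly more informative than $U_{a^M}$. The $G_n$ can be chosen to converge to a distribution that equals $F$ below $a^M$ and has exactly two atoms above it.
\end{proposition}

The hypotheses imply HH's Assumption~1, and $a^M$ is their threshold. A consumer's payoff in the limit is her reservation value. The proof shows that every type $c<c^M$ gains strictly in the limit and that no type loses.

\paragraph{Example.}
Let $F$ be uniform, and let $H(c)=4c-16c^2+64c^3$ on $[0,1/4]$. Then $H(c)/c=3+(8c-1)^2$, so Proposition~\ref{p:dom} applies with $a^M=1-\sqrt{2/3}\approx0.184$. No upper-censorship equilibrium has a signal above $0.592$. Yet $k^*=1$. The limit $G_{\infty,1}$ pools one middle interval, approximately $[0.163,\,0.741]$, and reveals all lower and all higher values.

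Because $0.163<a^M$, the distributions $G_{\infty,1}$ and $U_{a^M}$ are not ranked by informativeness. A most informative equilibrium would have to be $G_{n,k_n}$, which converges to $G_{\infty,1}$. So for all large $n$ there is no most informative equilibrium.

\section{Conclusion}\label{s:con}

With an atomless distribution of search costs, symmetric equilibria form a one-parameter family for every number of firms. Intense competition selects information structures that make search as short as possible given the best signal on offer. Upper censorship describes the whole family only under a shape restriction on costs. Like HH, we have considered only symmetric equilibria, and asymmetric ones remain open.

\appendix

\section{Proof of Proposition \ref{p:char}}

Write $k=k(G)$. Derivatives of convex and concave functions are right derivatives. We use the following duality result (Dworczak and Martini, 2019; see also Dworczak and Kolotilin, 2024): for every polynomial $u$ there is a continuous convex $\phi\ge u$ on $[0,1]$ with $\int\phi\,dF=\max_{G\text{ feasible}}\int u\,dG$.

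\paragraph{Necessity.}
Let $G$ be an equilibrium. By \eqref{e:tan}, it has no atom at $0$ or $1$. Suppose it has an atom at $x\in(0,k)$. A positive mass of consumers searches past $x$ and may face a tie there, so $D(x+)>D(x)$. By \eqref{e:tan}, $c_G<c_F$ near $x$. For small $\epsilon$ it is therefore feasible to split the atom between $x-\epsilon$ and $x+\epsilon^2$, preserving its mean. The gain per unit of mass tends to $D(x+)-D(x)>0$, a contradiction. So $p$ and $D$ are continuous.

Choose polynomials $u_j$ with $D\le u_j\le D+1/j$, and let $\phi_j$ be their dual solutions. Replace $\phi_j(x)$ by $\min_{[x,1]}\phi_j$. The new function is convex and nondecreasing, and it still dominates $D$. Also $0\le\phi_j(x)(1-F(x))\le\int\phi_j\,dF\le 2$. Hence a subsequence converges on $[0,1)$ to a convex, nondecreasing $\phi\ge D$. Fatou's lemma gives
\[
\int\phi\,dF\le\int D\,dG\le\int\phi\,dG\le\int\phi\,dF .
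\]
Thus $\phi=D$ on $\supp G\cap[0,1)$. Moreover $\int(c_F-c_G)\,d\phi'=0$, so $\phi$ is affine on every interval where $c_G<c_F$. Define
\[
\psi(c)=n\int_{x\ge r(c)}\big[\phi(x)-\phi(r(c))\big]\,dG(x)=n\int_0^c\phi'(r(t))\,dt .
\]
This function is nondecreasing and concave, and it satisfies (E2). Integrating \eqref{e:id} gives $H(c)B(p(c))=n\int_{x\ge r(c)}[D(x)-D(r(c))]\,dG(x)$. Subtracting, for $c>0$,
\begin{equation}\label{e:gap}
H(c)B(p(c))-\psi(c)=n\,p(c)\,(\phi-D)(r(c)),
\end{equation}
which yields (E1).

\paragraph{Consequences of (E1).}
Divide (E1) by $c$ and let $c\to0$ to get $\lambda\le h(0)B(\alpha)$. If $p$ is constant, then $\alpha=1$. Otherwise $\psi>0$ at some point of $\supp dp$, so $\lambda>0$ and $\alpha>0$. For continuous nondecreasing $p$, (E1) is equivalent to \eqref{e:max}. Indeed, $p(c)$ equals either $\alpha$ or its value at the last point of $\supp dp$ in $(0,c]$. Conversely, under \eqref{e:max}, $p$ is locally constant wherever $\psi<HB(p)$.

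\paragraph{Sufficiency.}
Since $\alpha>0$, \eqref{e:tan} gives $k<1$, so $\psi$ is linear near $0$. Define $\phi$ by $\phi(k)=D(k)$ and $n\phi'(r(c))=\psi'(c)$, with slope $\lambda/n$ above $k$. Then $\phi$ is convex. By (E2) it is affine wherever $c_G<c_F$, so $\int\phi\,dF=\int\phi\,dG$.

Put $u=HB(p)-\psi$ and $g=n(\phi-D)\circ r$. By \eqref{e:id}, $dg=du/p$. This equals $d(u/p)$, because $u=0$ on $\supp dp$. Since $g(0)=u(0)=0$, \eqref{e:gap} holds. So $\phi\ge D$, with equality on $\supp G$. Every feasible $\tilde G$ then satisfies $\int D\,d\tilde G\le\int\phi\,d\tilde G\le\int\phi\,dF=\int D\,dG$. \qed

\section{Existence and Uniqueness: Proof of Theorem \ref{t:main}}

\subsection{Existence}

\begin{lemma}\label{l:exist}
For each $\beta\in(0,1)$ there is an equilibrium with a certificate such that
\[
B(p(0))=\max\{B(\beta),\lambda/h(0)\}\qquad\text{and}\qquad\lambda\ge\inf_{0<c\le\mu}H(c)/c>0 .
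\]
\end{lemma}

\begin{proof}
Let $c_\beta=P^{-1}(\beta)$. Let $\mathcal M$ be the convex, weak$^*$ compact set of measures on $[c_\beta,\mu]$ with mass at most $2h(0)$. Extend $B$ by $B(p)=p$ for $p>1$. For $\nu\in\mathcal M$ of mass $\lambda$, the ratio $\psi_\nu/H$ extends continuously to $c=0$ with value $\lambda/h(0)$. Define $p_\nu$ by
\[
B(p_\nu(c))=\max\Big\{B(\beta),\max_{[0,c]}\psi_\nu/H\Big\}.
\]
For $t\in[c_\beta,\mu]$, let $z_\nu(t)$ be the average of $1/p_\nu-1/P$ over $[t,\mu]$, with $z_\nu(\mu)=1/p_\nu(\mu)-1$. The map $\nu\mapsto z_\nu$ is continuous into $C[c_\beta,\mu]$. By the Kakutani--Fan--Glicksberg theorem (Glicksberg, 1952), some $\nu$ maximizes $\int z_\nu\,d\tilde\nu$ over $\tilde\nu\in\mathcal M$.

If $\max z_\nu>0$, then $\nu$ has mass $2h(0)$. This gives $p_\nu\ge2$ and $z_\nu<0$, a contradiction. Hence $z_\nu\le0$, with equality on $\supp\nu$. In particular $p_\nu(\mu)\ge1$, so $\nu\ne0$. Let $t=\max\supp\nu$. On $[t,\mu]$ the function $\psi_\nu$ is constant, and hence so is $p_\nu$. If $p_\nu(\mu)>1$, then $z_\nu(t)<0$, which is impossible. So $p_\nu(\mu)=1$.

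Define $r$ from $p_\nu$ by \eqref{e:r}. Then $r\le R$ on $[c_\beta,\mu]$, with equality on $\supp\nu$. The inequality extends to $[0,c_\beta]$, where $p_\nu\ge\beta\ge P$. By Proposition~\ref{p:char}, we have an equilibrium. Finally, $\max\psi_\nu/H=1$ and $\psi_\nu(c)\le\lambda c$ give the bound on $\lambda$.
\end{proof}

\subsection{Comparing two equilibria}

Take two equilibria with certificates, indexed by $i=1,2$. Put
\[
w_i=-1/p_i,\qquad \rho=r_1-r_2,\qquad y=\rho'=w_1-w_2,\qquad \Delta=\psi_1-\psi_2 .
\]
Then $\Delta(0)=0$ and $\rho(\mu)=y(\mu)=0$. Let $\hat B(w)=B(-1/w)$, so that $\hat B'=n(n-1)p^3(1-p)^{n-2}$ at $p=-1/w$. Define
\[
\gamma=H\int_0^1\hat B'(w_2+\theta y)\,d\theta\ \ge 0,\qquad\text{so that}\qquad\gamma y=H\,[B(p_1)-B(p_2)].
\]
Both $y$ and $\gamma$ are continuous and of bounded variation. Conditions (E2) and (E1) give, respectively:
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
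\item $\Delta$ is concave where $\rho>0$ and convex where $\rho<0$. Thus $\rho\,d\Delta'\le0$.
\item $\Delta\ge\gamma y$ on $\supp dw_1$, and $\Delta\le\gamma y$ on $\supp dw_2$. Thus $(\Delta-\gamma y)\,dy\ge0$, and $y$ is nondecreasing on intervals where $\Delta>\gamma y$.
\end{enumerate}
We use two consequences of (F2), for $a<b$.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,start=3]
\item If $y(b)>\max\{y(a),0\}$, then $y(z)>0$ and $\Delta(z)>0$ for some $z\in(a,b]$. This is because $w_1$ must increase at some such point where $y>0$.
\item If $\Delta\ge\theta>0$ and $\gamma\le\bar\gamma$ on $[a,b]$, then $y\ge\min\{y(a),\theta/\bar\gamma\}$ on $[a,b]$. This is because $y$ is nondecreasing wherever $y<\theta/\bar\gamma$.
\end{enumerate}
Swapping the labels reverses the signs of $\rho$, $y$ and $\Delta$, so each statement has a mirror image. An \emph{excursion} is a component of $\{\rho\ne0\}$. A \emph{divergent crossing} is a point $t$ with $\rho(t)=0$ and $\Delta(t)y(t)>0$.

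\begin{lemma}\label{l:step}
Let $\rho>0$ on an excursion with endpoints $s<t$. If $y(z)\ge0$ and $\Delta(z)\ge0$ for some $z\in[s,t)$, then $y(t)<0$ and $\Delta(t)<0$.
\end{lemma}

\begin{proof}
Since $\rho$ returns to zero, $y<0$ somewhere in $(z,t)$. By the mirror of (F3), there is $z'\in(z,t)$ with $y(z')<0$ and $\Delta(z')<0$. Concavity gives $\Delta\le\Delta(z')$ on $[z',t]$. The mirror of (F4) then gives $y(t)<0$.
\end{proof}

\begin{lemma}\label{l:nocross}
There is no divergent crossing.
\end{lemma}

\begin{proof}
Suppose $t_0$ is one. Then $t_0<\mu$, and an excursion starts at $t_0$. By Lemma~\ref{l:step}, it ends at a divergent crossing of the opposite sign. Repeating this gives adjacent excursions $(t_j,t_{j+1})$ of alternating sign, with $t_j\uparrow t^*\le\mu$ and $\rho(t^*)=y(t^*)=0$. We must rule out such an accumulation.

Let $v_j$ be the first zero of $y$ in $(t_j,t_{j+1})$, and consider a positive excursion. We have $\Delta(v_j)\le0$, since otherwise $y$ would be nondecreasing near $v_j$. By concavity, $\Delta'(v_j)<0$ and $\Delta\le0$ on $[v_j,t_{j+1}]$. By (F3), $y\le0$ on that interval. Define
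\[
W=\Delta y-\rho\Delta'-\tfrac12\gamma y^2 .
\]
By (F1) and (F2),
\[
dW=(\Delta-\gamma y)\,dy-\rho\,d\Delta'-\tfrac12y^2\,d\gamma\ \ge\ -\tfrac12y^2\,d\gamma .
\]
Since $\Delta'$ is bounded, $W(t^*-)=0$. Therefore, for excursions of either sign,
\begin{equation}\label{e:W}
0<-\rho(v_j)\Delta'(v_j)=W(v_j)\le\tfrac12\int_{v_j}^{t^*}y^2\,d\gamma .
\end{equation}

\emph{Case 1: $\gamma(t^*)=0$.} Then $n\ge3$ and $p_1(t^*)=p_2(t^*)=1$. If $t^*<\mu$, then $r_i(t^*)=\mu-t^*<R(t^*)$. So $\Delta$ is affine near $t^*$, although it changes sign infinitely often there. Hence $t^*=\mu$. Near $\mu$ we have $H=1$, and $\hat B'$ is decreasing for $p>3/(n+1)$. Thus $\gamma$ is nonincreasing near $\mu$, which contradicts \eqref{e:W}.

\emph{Case 2: $\gamma(t^*)>0$.} Choose $J$ and $\gamma_0>0$ so that, on $[v_J,t^*]$, we have $\gamma_0\le\gamma\le2\gamma_0$ and the total variation of $\gamma$ is below $\gamma_0/4$. Let $Y>0$ be the maximum of $|y|$ on this interval, first attained at $z$. By \eqref{e:W},
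\[
W(v_j)<\gamma_0Y^2/8\qquad\text{for all }j\ge J .
\]
By symmetry, assume $y(z)=Y$. Then $z\in(v_{j-1},v_j)$ for some $j>J$ such that $(t_j,t_{j+1})$ is positive. Since $y<Y$ just before $z$, we have $z\in\supp dw_1$, so $\Delta(z)\ge\gamma_0Y$.

Put $z_1=\max\{z,t_j\}$. If $z<t_j$, then $\Delta$ is increasing on $[z,t_j]$, because it is convex on $[t_{j-1},t_j]$ and $\Delta(t_{j-1})<0$. In either case $\Delta\ge\gamma_0Y$ on $[z,z_1]$. Let $z_2\in(z_1,v_j)$ be the first point after $z_1$ with $\Delta=\gamma_0Y/2$. By (F4), $y\ge Y/4$ on $[z,z_2]$. Using $y\ge0$ and the concavity of $\Delta$ on $[t_j,v_j]$,
\[
\rho(v_j)\ge\frac{Y(z_2-z_1)}4,\qquad-\Delta'(v_j)\ge\frac{\gamma_0Y}{2(z_2-z_1)} .
\]
So $W(v_j)\ge\gamma_0Y^2/8$, a contradiction.
\end{proof}

\begin{lemma}\label{l:comp}
\textup{(a)} If $p_1(0)\ge p_2(0)$ and $r_1(0)\ge r_2(0)$, the two equilibria coincide.
\textup{(b)} If equilibrium $1$ is tight, then $p_1(0)\le p_2(0)$.
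\end{lemma}

\begin{proof}
(a) If either inequality is strict, a positive excursion starts at $0$. Lemma~\ref{l:step} with $z=0$ then yields a divergent crossing. So $\rho(0)=y(0)=0$.

Suppose there is an excursion $(s,t)$, say a positive one. Then $\rho(s)=0$ and $y(s)\ge0$. By Lemmas~\ref{l:step} and~\ref{l:nocross},
\begin{equation}\label{e:noz}
\text{no }z\in[s,t)\text{ has both }y(z)\ge0\text{ and }\Delta(z)\ge0 .
\end{equation}
Hence $\Delta(s)<0$, and (F3) gives $y\le y(s)$ on $[s,t]$. In particular $y(s)>0$ and $s>0$, so a negative excursion ends at $s$. Repeating the argument gives a decreasing sequence $s_j$ of endpoints of adjacent excursions, with $\Delta(s_j)y(s_j)<0$. The signs of $y(s_j)$ alternate, so $y(s_j)\to0$. We obtain a contradiction by showing that $|\Delta(s_j)y(s_j)|$ is nondecreasing in $j$.

Let $(s,t)=(s_{j+1},s_j)$, and assume it is positive. Then $\Delta(s)<0<\Delta(t)$ and $y(t)<0<y(s)$. Let $u$ be the zero of $\Delta$ in $(s,t)$. On $[u,t]$ we have $\Delta\ge0$, so $y<0$ by \eqref{e:noz}. By (F2), $y$ is nondecreasing there. Using also the concavity of $\Delta$,
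\[
|y(t)|(t-u)\le\rho(u)\le y(s)(u-s),\qquad \frac{\Delta(t)}{t-u}\le\frac{|\Delta(s)|}{u-s}.
\]
Multiplying gives $|\Delta(t)y(t)|\le|\Delta(s)y(s)|$, as required.

(b) Suppose $p_1(0)>p_2(0)$, and take $\psi_1$ to be a tight certificate. Then $y(0)>0$, and $\rho(0)<0$ by (a). Also $\lambda_1=h(0)B(p_1(0))>h(0)B(p_2(0))\ge\lambda_2$, so $\Delta'(0)>0$. On the first excursion $[0,t)$, $\Delta$ is convex and hence strictly increasing. Applying (F4) from a point near $0$ gives $y(t)>0$. So $t$ is a divergent crossing, which is impossible.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:diamond}}

For small $\beta$, Lemma~\ref{l:exist} yields a tight equilibrium. Let $\alpha_n$ be its top atom. By Lemma~\ref{l:comp}(b), no equilibrium has a smaller top atom, and every tight equilibrium has top atom $\alpha_n$. For $\beta\in(\alpha_n,1)$, the equilibrium of Lemma~\ref{l:exist} has top atom at least $\beta$. It is therefore not tight, and its top atom is exactly $\beta$. No disclosure has top atom $1$ and certificate $\psi=0$. Lemma~\ref{l:comp}(a) shows that the top atom determines the equilibrium, and that a larger top atom means a strictly lower top signal.

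For continuity, take a convergent sequence of top atoms. By \eqref{e:tan}, the measures $\nu$ of the certificates are supported on $[P^{-1}(\alpha_n),\mu]$, and their mass is at most $h(0)$. Along a subsequence they converge. Then $\psi_\nu/H$ converges uniformly, and by \eqref{e:max} so do $p$ and $r$. Both \eqref{e:max} and $\int(R-r)\,d\nu=0$ pass to the limit. The limit is thus the unique equilibrium with the limiting top atom. This proves the theorem.

For $0<t\le\hat c$ we have $\psi(t)/H(t)\le\lambda/h(0)\le B(\alpha)$. So $p$ is constant on $[0,\hat c]$ by \eqref{e:max}, and $\hat c=\mu$ forces $p\equiv1$. Conversely, suppose $E_n=\{U_0\}$. Then $U_0$ is tight. Since its $r$ is below $R$ on $[0,\mu)$, the tight certificate is $\psi(c)=h(0)c$. Now (E1) gives $\hat c=\mu$. \qed

\section{Intense Competition: Proof of Theorem \ref{t:limit}}\label{a:limit}

\subsection{The linear program}

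The feasible set is weakly compact. If $G_j\to G$, then $c_{G_j}\to c_G$ uniformly, $r_j\to r$ locally uniformly on $(0,\mu]$, and $p_j\to p$ at interior continuity points of $p$. Also $k(G)\le\liminf k(G_j)$. A change of variables gives $Q(G)=\int_0^1[h(c_G(x))-h(0)]\,dx$. This is continuous in $G$, because $h$ jumps only at $\bar c$ and $c_G(x)=\bar c$ for only one $x$. So $k^*$ is well defined.

Let $L(k)=\min\{Q(G):G\text{ feasible},\ k(G)\le k\}$. Both $Q$ and $k(G)$ are linear in $r$, so $L$ is convex and nonincreasing. Hence it is strictly decreasing on $[\mu,k^*]$. For $k\le k^*$, the minimizers in $L(k)$ therefore have top signal exactly $k$, and they are the solutions of the program in Theorem~\ref{t:limit}(b).

Let $\nu$ be a measure on $[0,\mu]$ of mass $\lambda$, and put $\Gamma(\nu)=1-\psi_\nu(\mu)-\int R\,d\nu$. Write $h=(h-\psi_\nu')+\psi_\nu'$ in the definition of $T$ and apply Fubini's theorem to each part. For every feasible $G$, this gives
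\begin{equation}\label{e:dual}
T(G)-\lambda k(G)=\Gamma(\nu)+\int_{(0,\mu]}(H-\psi_\nu)\,d(-1/p)+\int(R-r)\,d\nu .
\end{equation}
If $\psi_\nu\le H$, the last two terms are nonnegative. They vanish exactly when \eqref{e:L} holds.

\subsection{Limits of equilibria solve the program}

First we show that $B_n(\alpha_n)\to1$. In the tight equilibrium, $p(c)\ge c$ and \eqref{e:max} give
\[
B_n(c)\le B_n(\alpha_n)\sup_{0<t\le c}\frac{h(0)\,t}{H(t)} .
\]
Let $n\to\infty$ and then $c\to0$. It follows that $(1-\alpha_n)^n\le1-B_n(\alpha_n)\to0$, and that the slopes $\lambda$ of tight certificates tend to $h(0)$.

Now apply \eqref{e:dual} to any equilibrium and its own certificate. The last term is zero. Since $\int_p^1(1-B(s))s^{-2}\,ds=(1-p)^n/p$ and $\int_0^\mu dc/p\le1$, the preceding term equals
\[
\int H\,\frac{1-B(p)}{p^2}\,dp=\int_0^\mu h\,\frac{(1-p)^n}{p}\,dc\le M(1-\alpha_n)^n\to0 .
\]
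Take equilibria $G_n\in E_n$ along a subsequence with $G_n\to G$, $k(G_n)\to k$ and $\nu_n\to\nu$. Then $\nu$ has mass $\lambda\le h(0)$, $\psi_\nu\le H$, and $k(G)\le k$. For every feasible $\tilde G$,
\begin{equation}\label{e:opt}
Q(G)+(h(0)-\lambda)k\ \le\ \Gamma(\nu)\ \le\ Q(\tilde G)+(h(0)-\lambda)k(\tilde G).
\end{equation}
So $Q(G)=L(k)$. If $k\le k^*$, then $k(G)=k$. In that case $G$, and every other minimizer in $L(k)$, satisfies \eqref{e:L} with this $\nu$.

To prove $k_n\to k^*$, let the $G_n$ be tight, so that $\lambda=h(0)$. By \eqref{e:opt}, $G$ minimizes $Q$, and every minimizer of $Q$ satisfies \eqref{e:L} with $\nu$. Thus $k\ge k(G)\ge k^*$. Let $t=\min\supp\nu$.

If $t=0$, every minimizer has $r(0)=R(0)=1$, so $k=k^*=1$. If $t>0$, then $h(0)c=\psi_\nu(c)\le H(c)$ on $[0,t]$, so $t\le\hat c$. By Corollary~\ref{c:diamond}, each $r_n$ is affine on $[0,t]$. Hence so is $r$, and $k=r(0)$. By \eqref{e:tan}, $r$ coincides on $[0,t]$ with the tangent to $R$ at $t$. The reservation value function of every minimizer touches $R$ at $t$, so it lies weakly above this tangent. Therefore $k^*\ge k$.

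\subsection{Uniqueness of the limit}

Fix $\nu$ with $\psi_\nu\le H$. Let $I=(a,b)$ be a component of $(0,\mu)\setminus\supp\nu$. On $I$, the function $\psi_\nu$ coincides with an affine function $\ell$. Put $Z=\{c\in I:H(c)=\ell(c)\}$. Any $r$ that satisfies \eqref{e:L} is affine on every subinterval of $I\setminus Z$. It is tangent to $R$ at $b$, and also at $a$ if $a>0$.

\begin{lemma}\label{l:select}
Let $r$ be the limit of equilibria $r_n$ along a subsequence $n\to\infty$. Let $r$ and $\tilde r$ be feasible and satisfy \eqref{e:L} with $\nu$.
\begin{enumerate}
\item If $a=0$, then $I\cap\supp dp$ is empty or consists of the smallest point of $Z$.
\item If $a>0$ and $(s,t)$ is a component of $\{c\in I:\tilde r>r\}$, then $(s,t)$ meets $Z$, $s\in I\setminus Z$, and $\tilde r<r$ just to the left of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_n$ be the certificates, and put $e_n=\ell-\psi_n$. This function is convex. On any compact subinterval of $I$ where $r<R$, it is affine for large $n$. By (E1),
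\[
e_n\ge H\,[1-B_n(p_n)]\ge0\ \text{ on }Z,\qquad e_n\le1-B_n(p_n)\ \text{ on }I\cap\supp dp_n .
\]
We first claim the following.
\begin{quote}
$(*)$ If $z_1\in Z$, $z\in I\cap\supp dp$ and $z>z_1$, then $N_n:=e_n(z_1)>0$ for large $n$, and there are points $z^n\to z$ with $\limsup e_n(z^n)/N_n\le0$.
\end{quote}
Take continuity points $z^-<z<z^+$ of $p$ in $(z_1,b)$, and a level $\theta$ with $p(z^-)<\theta<p(z^+)$. For large $n$, the first point where $p_n=\theta$ lies in $(z^-,z^+)\cap\supp dp_n$. At that point $e_n\le1-B_n(\theta)\le n(1-\theta)^{n-1}$. On the other hand, $N_n\ge H(z_1)(1-p_n(z^-))^{n-1}$, and $p_n(z^-)\to p(z^-)<\theta$. The ratio of the two bounds tends to zero. Letting $z^\pm\to z$ and diagonalizing proves $(*)$.

(a) Here $e_n(0)=0$, so convexity gives $e_n\ge N_n$ to the right of $z_1$. By $(*)$, no point of $I\cap\supp dp$ can lie to the right of a point of $Z$. Since $I\cap\supp dp\subseteq Z$, (a) follows.

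(b) The function $r$ is not affine on $[s,t]$, since otherwise $\tilde r-r$ would be convex and zero at both ends. So there is $z_2\in(s,t)\cap\supp dp$, and $z_2\in Z$. We show that
\begin{equation}\label{e:noz1}
\text{no }z_1\in Z\cap[s,z_2)\text{ has }r(z_1)<R(z_1).
\end{equation}
Suppose one does. Then $r<R$ on $[z_1,z_2]$. Let $u\le b$ be the first point after $z_2$ where $r=R$. For each $x\in(z_2,u)$, the function $e_n$ is eventually affine on $[z_1,x]$. So $(*)$ gives
\begin{equation}\label{e:neg}
\limsup e_n(x)/N_n<0 .
\end{equation}
Thus $Z$ does not meet $(z_2,u)$. Let $z_3\ge u$ be the first point of $Z$ after $z_2$, or $z_3=b$ if there is none.

There is no $z_4\in(z_3,b)\cap\supp dp$. Otherwise \eqref{e:neg}, $(*)$ applied to $z_4$, and convexity would give $e_n(z_3)<0$ for large $n$. Hence $r$ coincides on $[z_3,b]$ with the tangent to $R$ at $b$, and so $\tilde r(z_3)\ge r(z_3)$. Both $r$ and $\tilde r$ are affine on $[z_2,z_3]$, with $\tilde r(z_2)>r(z_2)$.

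If $z_3=b$, both functions equal the tangent on $[z_2,b]$, a contradiction. If $z_3<b$, then $r<\tilde r\le R$ on $[z_2,z_3)$, and $r(z_3)<R(z_3)$ by strict convexity of $R$. This contradicts $u\le z_3$ and proves \eqref{e:noz1}.

Since $r<R$ on $(s,t)$, \eqref{e:noz1} shows that $Z$ does not meet $(s,z_2)$. So $r$ and $\tilde r$ are affine on $[s,z_2]$, with different slopes. By \eqref{e:tan}, $r(s)=\tilde r(s)<R(s)$. Hence $s>a$, and $s\notin Z$ by \eqref{e:noz1}. Both functions are then affine near $s$, so they cross there.
\end{proof}

Now let $r$ and $\tilde r$ be two subsequential limits with the same top signal $k\le k^*$. They satisfy \eqref{e:L} with a common $\nu$, so they agree on $\supp\nu$. On a component with $a=0$, Lemma~\ref{l:select}(a) allows at most one kink, at the same point for both. The value $k$ at $0$ and the tangency at $b$ then give $r=\tilde r$.

Suppose they differ on a component with $a>0$. Apply Lemma~\ref{l:select}(b) repeatedly, exchanging the roles of $r$ and $\tilde r$ each time. This gives infinitely many adjacent intervals, each meeting $Z$ and having its left endpoint outside $Z$. So $Z$ has infinitely many components. But by Assumption R, $I$ is a finite union of intervals on which $H-\ell\ge0$ is convex or concave. Its zero set therefore has finitely many components, a contradiction.

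The limit thus depends only on $k$, which proves (a) and (b) of Theorem~\ref{t:limit}. By (a) and a diagonal argument, $k\mapsto G_{\infty,k}$ is continuous. Hausdorff convergence follows from (a) and $k_n\to k^*$. \qed

\section{Proofs for Section \ref{s:uc}}

Write $S(c)=H(c)/c$.

\begin{lemma}\label{l:uc}
Let $t\in(0,\mu)$.
\begin{enumerate}
\item $U_{R(t)}\in E_n$ if and only if $S\ge S(t)$ on $(0,t]$ and $\Psi_{n,t}$ is concave. In that case $S$ is strictly decreasing on $[t,\mu]$, and $U_{R(t)}$ is tight if and only if $S(t)=h(0)$.
\item Under Assumption R, if $H$ is concave on $[t,\mu]$ and $h(t+)<S(t)$, then $\Psi_{n,t}$ is concave for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions (E1) and (E2) force $\psi=\Psi_{n,t}$, whose slope at zero is $S(t)B(P(t))$. On $(0,t]$, (E1) reads $S\ge S(t)$. Concavity makes $S\,B(P)$ nonincreasing on $[t,\mu]$, while $B(P)$ is strictly increasing.

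(b) Evaluate $F$, $f$ and $f'$ at $R(c)$, and note that $P'=f/P$. On $[t,\mu)$,
\begin{equation}\label{e:slope}
\Psi_{n,t}'=hB(P)+n(n-1)HF^{n-2}f .
\end{equation}
Since $h$ is nonincreasing there, for $n\ge3$ we have
\[
d\Psi_{n,t}'\le n(n-1)F^{n-3}\Big[2Mf+\frac{|f'|}{P(t)}-(n-2)H(t)f^2\Big]dc .
\]
The bracket is uniformly negative for large $n$. At $t$, the right slope of $\Psi_{n,t}$ tends to $h(t+)$ and the left slope tends to $S(t)$.
\end{proof}

\paragraph{Proof of Theorem \ref{t:uc}.}
(a) Suppose all equilibria are upper censorship. The tight one has a top atom and differs from $U_0$, so it is $U_{R(t)}$ for some $t\in(0,\mu)$. By Lemma~\ref{l:uc}(a), $S\ge S(t)=h(0)$ before $t$ and $S<h(0)$ after $t$. So $t=\hat c>0$, and $\Psi_{n,\hat c}$ is concave.

Conversely, under these conditions $U_{R(\hat c)}$ is a tight equilibrium. For $t\in(\hat c,\mu)$, the function $\Psi_{n,t}$ is obtained from $\Psi_{n,\hat c}$ by replacing an initial piece with its chord, so it is concave. Also $S\ge S(t)$ on $(0,t]$. Hence every $U_a$ with $a\le R(\hat c)$ is an equilibrium. Their top atoms fill $[\alpha_n,1]$, so by Theorem~\ref{t:main} there are no others.

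(b) Suppose $G_{\infty,k^*}=U_{R(t)}$. By Appendix~\ref{a:limit}, it satisfies \eqref{e:L} for some $\nu$ of mass $h(0)$. Since $r<R$ on $[0,t)$, we have $h(0)c=\psi_\nu(c)\le H(c)$ on $[0,t]$. So $t\le\hat c$. Also $H=\psi_\nu$ on $[t,\mu]$, so $H$ is concave there.

Conversely, let $H$ be concave on $[\hat c,\mu]$. The function $\psi^*$ that equals $h(0)c$ on $[0,\hat c]$ and $H$ on $[\hat c,\mu]$ is then concave, lies weakly below $H$, and has slope $h(0)$ at zero. The distribution $U_{R(\hat c)}$ satisfies \eqref{e:L} with $\psi^*$. By \eqref{e:dual} it minimizes $Q$, so $k^*\le k(U_{R(\hat c)})$.

For $t\in(\hat c,\mu)$, concavity of $\psi^*$ gives $S\ge S(t)$ on $(0,t]$. It also gives $h(t+)<S(t)$, because $\psi^*$ is not linear on $[0,t]$. By Lemma~\ref{l:uc}, $U_{R(t)}\in E_n$ for large $n$. So $G_{\infty,k(U_a)}=U_a$ for all $a<R(\hat c)$. Continuity in $k$ completes the proof.

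(c) Sufficiency follows from (a) and Lemma~\ref{l:uc}(b), since $S(\hat c)=h(0)$. For necessity, (a) and (b) give $\hat c>0$ and the concavity of $H$ on $[\hat c,\mu]$. Concavity of $\Psi_{n,\hat c}$ at $\hat c$, together with \eqref{e:slope}, gives $h(\hat c+)<h(0)$. \qed

\paragraph{Proof of Proposition \ref{p:dom}.}
Let $t=1/\underline h\in[\bar c,\mu)$ and $q=P(t)$. Then $S\ge\underline h=S(t)=S(c^M)$ on $(0,t]$. By Lemma~\ref{l:uc}, $U_{a^M}\in E_n$ for large $n$. If $U_{R(t')}$ were an equilibrium for some $t'<t$, Lemma~\ref{l:uc}(a) would give $S>S(t)$ on $(0,t)$. This fails at $c^M$. So $U_{a^M}$ is the most informative upper-censorship equilibrium.

Let $r_U$ and $p_U$ describe $U_{a^M}$. Since $r_U<R$ on $[0,c^M]$, we can fix $\alpha<q$, independently of $n$, such that
\[
\bar r(c):=r_U(c)+(1/\alpha-1/q)\,(c^M-c)^+\le R(c)\quad\text{for all }c .
\]
Define $p_n$ by \eqref{e:max} with this $\alpha$ and $\psi=\Psi_{n,t}$. On $(0,t]$ we have $\psi/H=B_n(q)\,\underline h/S\le B_n(q)$, with equality at $c^M$. On $[t,\mu]$ we have $\psi/H=B_n(P)$. Hence $p_n=p_U$ on $[c^M,\mu]$, and $\alpha\le p_n\le q$ on $[0,c^M]$. Thus $r_U\le r_n\le\bar r\le R$, and $r_n=R$ on $[t,\mu]$. By Proposition~\ref{p:char}, $r_n$ defines an equilibrium for large $n$.

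For each $c<c^M$, the supremum of $\underline h/S$ over $(0,c]$ is below $1$, whereas $B_n(\alpha)\to1$. So $p_n(c)=\alpha$ for large $n$, and $r_n\to\bar r$. The distribution described by $\bar r$ equals $F$ below $a^M$. Its remaining mass is $q-\alpha$ at $r_U(c^M)$ and $\alpha$ at $\bar r(0)$. \qed

\paragraph{Verification of the example.}
Here $R(c)=1-\sqrt{2c}$, and the tangents to $R$ at $c_1$ and $c_2$ meet at $\sqrt{c_1c_2}$. For $u\in(1/3,1/2)$, let $\ell$ be the tangent to $H$ at $c_0=u/4$. On $[0,1/4]$ we have $H-\ell=64(c-c_0)^2(c-c_1)$, and $\ell(c_2)=1$, where
\[
c_1=\frac{1-2u}{4},\qquad c_2=\frac{1-u^2+2u^3}{4(1-2u+3u^2)} .
\]
The condition $c_0^2=c_1c_2$ becomes $7u^4-6u^3+2u^2+2u-1=0$. It has a root $u\approx0.4330$, which gives $c_1\approx0.0335$ and $c_2\approx0.3499$.

Let $\psi$ equal $H$ on $[0,c_1]$, $\ell$ on $[c_1,c_2]$, and $1$ on $[c_2,\mu]$. Since $H$ is strictly concave on $[0,1/12]$, the function $\psi$ is concave. It satisfies $\psi\le H$ and $\psi'(0)=h(0)$, and its measure has $\supp\nu=[0,c_1]\cup\{c_2\}$. Let $\tilde r$ describe the distribution that pools $[R(c_2),R(c_1)]\approx[0.163,0.741]$ and reveals all other values. Its only kink is at $c_0$, so it satisfies \eqref{e:L}.

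By \eqref{e:dual}, $\tilde r$ minimizes $Q$, and every minimizer satisfies \eqref{e:L} with the same $\nu$. Every minimizer therefore equals $\tilde r$ on $[0,c_2]$, and $k^*=1$. On $I=(c_2,\mu)$ we have $Z=I$. So Lemma~\ref{l:select}(b) shows that $\tilde r=R$ never exceeds the limit $r$ there. Hence $G_{\infty,1}$ is the distribution described by $\tilde r$. \qed

\end{document}
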